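\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Which classical, quantum and subclassical predictions can coexist on a finite event structure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite pasting of contexts supports classical probabilities, quantum probabilities in finite and in arbitrary dimension, and probabilities which are merely additive within contexts. Examples show that these may differ. We determine all the ways in which they can differ, for any finite list of events observed after a preparation. Apart from being nested, convex and effectively describable, the four sets of predictions obey exactly one constraint: quantum fluctuations normal to a face of the largest set must die out at a definite rate as the face is approached. Every quadruple of sets meeting these conditions occurs on a finite orthomodular lattice with three atoms per context.
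\end{abstract}

\maketitle

\section{An oracle made to order}

Suppose that the seer of Specker's parable~\cite{specker} takes orders. A customer asks for a collection of boxes, together with a list of the groups of boxes that may be opened jointly. Each group, when opened, has to reveal exactly one gem. The customer marks two boxes $a$ and $b$, and prescribes how likely a gem in $b$ can be made when a gem in $a$ is certain. She prescribes one number for classical machinery, one for quantum machinery, and one for any machinery with consistent probabilities. Which orders can be filled?

One entry in the catalogue is the cat's cradle of Kochen and Specker~\cite{ks}. There $a$ classically excludes $b$, a three-level quantum system reaches probability $\frac19$, and additivity within groups allows $\frac12$. Svozil~\cite{svozil} used this configuration, Wright's pentagon~\cite{wright} and several others to show that a structure of observables does not fix its probability theory. We shall replace these examples by the complete catalogue, for any number of marked boxes.

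Much is known about the theories taken one at a time. Shultz~\cite{shultz} realized every compact convex set as the state space of an orthomodular lattice, and rational polytopes by finite ones; see also Navara~\cite{navara}. Ac\'in, Fritz, Leverrier and Sainz~\cite{afls} set up the comparison of probabilistic models on hypergraphs which we adopt. Using a theorem of Slofstra~\cite{slofstra1}, Fritz~\cite{fritz1,fritz2} proved that the existence of a quantum model is undecidable and may require infinite dimension. Bell correlations are similarly complicated~\cite{slofstra2,mip,fms,fanizza}. There are also extended cradles in which $a$ classically excludes $b$ although the two rays are arbitrarily close~\cite{acs,gadgets}.

Less is known about how the theories restrict each other. Ramanathan {\it et al.}~\cite{rthh} showed that no nonlocal vertex of a no-signaling polytope is quantum. Contacts between the quantum set and other faces have been studied mainly in small scenarios~\cite{goh,rai,chen}, and recent comparisons on pasted logics concern particular configurations~\cite{shadows,pseudo}. To my knowledge, no criterion has been given for a prescribed family of sets to occur together. The theorem below is such a criterion. It is necessary and sufficient, and the sets are obtained exactly, boundaries included.

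\section{Predictions supported by a pasting of contexts}

\subsection{Subclassicality and four kinds of prediction}

A {\em logic} $L$ consists of finitely many {\em atoms} and finitely many {\em contexts}, which are nonempty finite lists of atoms. Every atom lies in a context; if necessary we give it one with a new complementary atom. Until Sec.~\ref{sec:greechie} an atom may be repeated in a context, and sums count repetitions. Distinct atoms $a,b_1,\ldots,b_n$ are marked. The atom $a$ stands for the preparation.

A {\em weight}, or subclassical probability~\cite{svozil}, is a nonnegative function $p$ on the atoms which sums to one on each context. A {\em two-valued measure} is a weight with values $0$ and $1$. A {\em representation} assigns to each atom $v$ an orthogonal projection $P_v$ on a Hilbert space, so that each context sums to the identity. The projections in a context are then mutually orthogonal. As in Ref.~\cite{afls}, they may have any rank, and different atoms may receive the same projection.

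A weight with $p(a)=1$ {\em predicts} the point $(p(b_1),\ldots,p(b_n))$. We consider
\begin{itemize}
\item $C(L)$, the predictions of convex combinations of two-valued measures;
\item $F(L)$, the predictions of the weights $p(v)=\langle\psi,P_v\psi\rangle$, with $\psi$ a unit vector in a finite-dimensional representation;
\item $Q(L)$, the same with no restriction on the dimension;
\item $G(L)$, the predictions of all weights.
\end{itemize}
Our Hilbert spaces are real. Complex spaces give the same sets, since a complex space can be regarded as a real one and a real space can be complexified. Mixed states add nothing, by purification.

\subsection{The catalogue}

\begin{theorem}
Let $C,F,Q,G$ be subsets of $\R^n$, possibly empty. There is a logic $L$ with $C(L)=C$, $F(L)=F$, $Q(L)=Q$ and $G(L)=G$ if and only if
\[
C\subseteq F\subseteq Q\subseteq G\subseteq[0,1]^n
\]
and the following conditions hold.
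\begin{itemize}
\item[(C)] $C$ is the convex hull of a subset of $\{0,1\}^n$.
\item[(F)] $F$ is convex, and $F=\bigcup_{j\ge0}A_j$, where $A_j=\{x: f(x)\ge0\text{ for all }f\in\Phi_j\}$ for a computable sequence of finite lists $\Phi_j$ of integer polynomials.
\item[(Q)] $Q=\{x: h_j(x)\ge0\text{ for all }j\ge0\}$ for a computable sequence of integer affine forms $h_j$.
\item[(G)] $G=\{x:\ell(x)\ge0\text{ for all }\ell\in\Lambda\}$ for a finite set $\Lambda$ of integer affine forms.
\item[(V)] There is a constant $\kappa\ge0$ such that for every $x\in Q$ there are vectors $w_1,\ldots,w_n\in\R^n$ with
\begin{equation}
\|w_i\|^2=x_i(1-x_i),\qquad
\Bigl\|\sum_{i=1}^n\alpha_iw_i\Bigr\|^2\le\kappa\,\ell(x)
\label{eq:V}
\end{equation}
for all $i$ and all forms $\ell(y)=\alpha_0+\sum_i\alpha_iy_i$ in $\Lambda$.
\end{itemize}
For any $g\ge5$, the logic can be chosen with three distinct atoms in every context and no loop of order less than $g$. It is then the Greechie diagram of a finite orthomodular lattice.
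\end{theorem}

Apart from the inclusions, only (V) relates two theories. The Gram matrix of the $w_i$ plays the role of a covariance matrix of the events $b_i$. Thus (V) bounds the variance of each $\ell$ by a fixed multiple of its mean. The proof shows that its validity does not depend on the set $\Lambda$ chosen to describe $G$.

\subsection{Why nothing else can occur}

Fix a logic. Two-valued measures are its one-dimensional representations, and direct sums show that $F(L)$ and $Q(L)$ are convex. A mixture has $p(a)=1$ only if all its components do. This gives (C) and the inclusions. The set $G(L)$ is a coordinate projection of a rational polytope, which gives (G).

The predictions in dimension $d$ are defined by a first-order formula over the reals, computable from $d$. Tarski's effective quantifier elimination~\cite{tarski} writes this set as a finite union of sets defined by conditions $f\ge0$ and $f>0$ with integer polynomials $f$. Replace the conditions $f>0$ by $mf-1\ge0$, and take the union over all positive integers $m$ and $d$. This gives (F).

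For (Q) we recall the moment argument of Refs.~\cite{npa,afls}. For $k\ge1$, let $Q_k$ consist of those $x$ for which there are vectors $\psi_\omega$, indexed by words $\omega$ of length at most $k$ in the atoms, such that
\[
\|\psi_\emptyset\|=1,\quad \psi_a=\psi_\emptyset,\quad
x_i=\langle\psi_\emptyset,\psi_{b_i}\rangle,\quad
\sum_t\psi_{v_t\omega}=\psi_\omega,\quad
\langle\psi_{v\omega},\psi_{\omega'}-\psi_{v\omega'}\rangle=0 .
\]
Here $(v_t)$ is any context, $v$ is any atom, and $\omega,\omega'$ have length less than $k$. These are linear conditions on a Gram matrix, and the last one implies $\|\psi_{v\omega}\|\le\|\psi_\omega\|$. So $Q_k$ is compact, convex and semialgebraic, and it contains $Q(L)$.

If $x$ lies in every $Q_k$, a diagonal subsequence of Gram matrices yields such vectors for all words. On their closed span, let $P_v$ project onto the closed span of the $\psi_{v\omega}$. Then $P_v\psi_\omega=\psi_{v\omega}$, so we have a representation predicting $x$. Hence $Q(L)$ is the intersection of all rational closed half-spaces that contain some $Q_k$. These can be enumerated by Tarski's procedure, which proves (Q).

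For (V) we may assume $Q(L)\ne\emptyset$. Let $\ell\ge0$ on $G(L)$. By the affine Farkas lemma, an affine function which is nonnegative on a nonempty polyhedron is a nonnegative combination of $1$ and the defining inequalities, plus a combination of the defining equations. Thus there are $c_0,c_v\ge0$ such that
\[
\ell\bigl(p(b_1),\ldots,p(b_n)\bigr)-c_0-\sum_vc_v\,p(v)
\]
is a linear combination of the expressions $p(a)-1$ and $\sum_tp(v_t)-1$. This is an identity of affine functions, so we may substitute the projections of a representation. Apply the result to a unit vector with $P_a\psi=\psi$ and prediction $x$. We obtain
\[
\zeta:=\alpha_0\psi+\sum_i\alpha_iP_{b_i}\psi=c_0\psi+\sum_vc_vP_v\psi .
\]
Taking the scalar product with $\psi$ gives $\ell(x)=c_0+\sum_vc_v\|P_v\psi\|^2$. By the Cauchy--Schwarz inequality,
\[
\|\zeta\|^2\le\Bigl(c_0+\sum_vc_v\Bigr)\ell(x).
\]
The vectors $w_i=(P_{b_i}-x_i)\psi$ span at most $n$ dimensions and have squared norms $x_i(1-x_i)$. Moreover, $\sum_i\alpha_iw_i$ is the component of $\zeta$ orthogonal to $\psi$. The coefficients $c_0,c_v$ do not depend on the representation, and $\Lambda$ is finite. This proves (V).

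\section{Observables realizing prescribed predictions}

From now on $C,F,Q,G$ satisfy the conditions of the theorem. We shall build a logic with subclassical predictions $G$ and no quantum ones, and another with quantum predictions $F$ and $Q$ and no classical ones. The second must have no subclassical prediction outside $G$, and this is where (V) enters. Auxiliary atoms are new in each use of a construction.

\subsection{Specker type configurations}

\begin{lemma}\label{lem:G}
There is a logic $L_G$ with $G(L_G)=G$ and $Q(L_G)=\emptyset$.
\end{lemma}

\begin{proof}
We encode linear inequalities in the spirit of Shultz~\cite{shultz}. Choose an integer $M\ge2$ with $M\ge\sum_{i=0}^n|\alpha_i|$ for all $\ell\in\Lambda$. Take the contexts $(a)$ and $(b_i,\bar b_i)$, a context of $M$ copies of an atom $y_0$, and for each $i\ge1$ a context consisting of $\bar b_i$ and $M$ copies of $y_i$. They force $p(y_0)=1/M$ and $p(y_i)=p(b_i)/M$.

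For each $\ell$ add two contexts. The first contains $r_\ell$ and $\alpha_i$ copies of $y_i$ for each $\alpha_i>0$. The second contains $r_\ell$, $s_\ell$ and $-\alpha_i$ copies of $y_i$ for each $\alpha_i<0$. A weight predicting $x$ has $p(s_\ell)=\ell(x)/M$, so $x\in G$. Conversely, for $x\in G$ these equations determine nonnegative values for all atoms. Finally, no projection on a nonzero space satisfies $MP_{y_0}=1$.
\end{proof}

\subsection{Thales configurations}

Compactness and Gleason's theorem show that finitely many rays can force the Born rule approximately~\cite{hp}. That is not enough when $Q$ touches the boundary of $G$. We need linear identities that are forced exactly, as in the pseudocontexts of Navara and Svozil~\cite{pseudo}, and one finite pattern has to serve all points of $Q$.

\begin{lemma}\label{lem:T}
There is a logic $L_T$ with $G(L_T)\subseteq G$ and the following properties. It has a two-valued measure vanishing on all marked atoms. For every $x\in Q$ it has a representation on $\R^{n+4}$ in which $P_a$ has rank one and $P_aP_{b_i}P_a=x_iP_a$ for all $i$.
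\end{lemma}

\begin{proof}
Write $\R^{n+4}=E\oplus\R^3$ and $E=\R\psi\oplus\R^n$, with $\psi$ a unit vector. The Thales sphere over $\psi$ is
\[
\Sigma=\{\eta\in\R^{n+4}:\|\eta\|^2=\langle\eta,\psi\rangle\}.
\]
Its vectors are familiar from the Lov\'asz number~\cite{lovasz,afls}. For $\eta\in\Sigma$, let $[\eta]$ be the projection onto $\R\eta$, so that $[\eta]\psi=\eta$ and $[0]=0$. We always represent $a$ by $[\psi]$, and consider only weights with $p(a)=1$.

{\em Sums.} For atoms $r,s,t$, the three contexts
\begin{equation}
(s,t,e),\qquad(r,z,e),\qquad(a,z,e')
\label{eq:sum}
\end{equation}
force $p(z)=0$ and $p(r)=p(s)+p(t)$. This is the descent step in elementary proofs of Gleason's theorem~\cite{ckm}. If $\eta,\eta'\in\Sigma$ are orthogonal, then $\eta+\eta'\in\Sigma$, and the assignment $s\mapsto[\eta]$, $t\mapsto[\eta']$, $r\mapsto[\eta+\eta']$ extends to (\ref{eq:sum}). Indeed, $P_z=[\eta]+[\eta']-[\eta+\eta']$ is a projection that annihilates $\psi$.

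{\em Cells.} For $\mu\in E$ put $\rho(\mu)=\langle\mu,\psi\rangle-\|\mu\|^2$. The set $B=\{\mu\in E:\rho(\mu)\ge0\}$ is a ball containing $0$. A {\em cell} is a pair of atoms $t=(t^+,t^-)$, with mean $\bar p(t)=\frac12[p(t^+)+p(t^-)]$. It {\em sits at} $\mu\in B$ if $t^\pm$ are represented by $[\mu\pm\nu]$ for some {\em offset} $\nu\in\R^3$ with $\|\nu\|^2=\rho(\mu)$. Note that $\mu\pm\nu\in\Sigma$.

{\em Links.} Given two cells, take a $2\times2$ array of new atoms. Use (\ref{eq:sum}) to make the atoms of the first cell its row sums and those of the second its column sums. This forces equal means. Suppose that both cells sit at $\mu$, with orthogonal offsets $\nu,\nu'$. Choose $\chi\in\R^3$ orthogonal to both offsets, with $\|\chi\|=\|\mu\|$, and put
\[
\xi_{\epsilon\delta}=\tfrac12(\mu+\epsilon\nu+\delta\nu'+\epsilon\delta\chi),
\qquad \epsilon,\delta=\pm1 .
\]
Then
\[
\|\xi_{\epsilon\delta}\|^2=\tfrac12\bigl(\|\mu\|^2+\rho(\mu)\bigr)=\langle\xi_{\epsilon\delta},\psi\rangle ,
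\]
so these four vectors lie on $\Sigma$. Two of them in the same row or column have scalar product $\frac14(\|\mu\|^2+\rho-\rho-\|\mu\|^2)=0$. The row sums are $\mu\pm\nu$ and the column sums are $\mu\pm\nu'$. So the array can be represented.

A {\em link} joins two cells by two such arrays through an intermediate cell. It forces equal means. It can be represented whenever the two cells sit at the same point, whatever their offsets, because the intermediate offset can be chosen orthogonal to both.

{\em Adders.} Given cells $r,s,t$, link them to new cells $r_1,s_1,t_1$. Impose (\ref{eq:sum}) on $r_1^+,s_1^+,t_1^+$ and on $r_1^-,s_1^-,t_1^-$. This forces $\bar p(r)=\bar p(s)+\bar p(t)$.

The adder can be represented whenever $s,t,r$ sit at $\mu_1,\mu_2,\mu_1+\mu_2$ with $\mu_1,\mu_2\in\frac12B$. In that case $\|\mu_i\|^2\le\rho(\mu_i)$, and hence $\langle\mu_1,\mu_2\rangle^2\le\rho(\mu_1)\rho(\mu_2)$. We can therefore give $s_1,t_1$ offsets with $\langle\nu_1,\nu_2\rangle=-\langle\mu_1,\mu_2\rangle$. For either common sign, $\mu_1\pm\nu_1$ is orthogonal to $\mu_2\pm\nu_2$. Their sums lie on $\Sigma$ and represent $r_1$ with offset $\nu_1+\nu_2$.

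{\em Inequalities.} For $x\in Q$ take the vectors $w_i\in\R^n$ of (V), and set
\[
\eta_0=\psi,\qquad \eta_i=x_i\psi+w_i .
\]
These lie in $\Sigma\cap E$. Represent $b_i$ by $[\eta_i]$, so that $P_aP_{b_i}P_a=x_iP_a$. The cells $t_0=(a,a)$ and $t_i=(b_i,b_i)$ then sit at $\eta_0$ and $\eta_i$.

Fix $\ell\in\Lambda$ and a positive integer $K\ge\kappa+\sum_{i=0}^n|\alpha_i|$. The vector $\zeta=\sum_{i=0}^n\alpha_i\eta_i$ satisfies
\[
\|\zeta\|^2=\ell(x)^2+\Bigl\|\sum_{i\ge1}\alpha_iw_i\Bigr\|^2\le K\ell(x)=K\langle\zeta,\psi\rangle .
\]
Thus $\zeta/K\in B$, and a new cell $t_*$ can sit there.

Form two lists of cells. The first contains $\alpha_i$ copies of $t_i$ for each $\alpha_i>0$. The second contains $-\alpha_i$ copies of $t_i$ for each $\alpha_i<0$, and $K$ copies of $t_*$. Append $t_0$ to both, so that neither is empty. The positions in the two lists have the same sum.

Let $M$ be a power of two at least as large as both lengths. An adder with two equal inputs halves the mean of a cell, and it can be represented whenever that cell sits in $B$. By repeated halving, divide every cell in the lists by $2M$. Add up each resulting list with adders. All partial sums of positions lie in $\frac12B$, because $B$ is convex and contains $0$. Finally, link the two totals, which sit at the same point.

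The contexts used depend only on $\ell$ and $K$, and they can be represented for every $x\in Q$. For an arbitrary weight with $p(a)=1$ they force
\[
\ell\bigl(p(b_1),\ldots,p(b_n)\bigr)=K\,\bar p(t_*)\ge0 .
\]
Let $L_T$ be the union of these constructions over $\ell\in\Lambda$. It consists of copies of (\ref{eq:sum}). Giving the value $1$ to all atoms of type $e,e'$ and $0$ to the others yields the required two-valued measure.
\end{proof}

\subsection{Peres--Mermin configurations}

Next we translate operator equations into contexts. To {\em amplify} operators on $H$ means to tensor them with the identity on some $\R^m$. This preserves finite dimensionality.

\begin{lemma}\label{lem:poly}
Consider finitely many conditions $f=0$ or $f\ge0$. Each $f$ is a noncommutative rational polynomial in projections $u_1,\ldots,u_r$ and in further operators of norm at most one and their adjoints. There is a logic containing atoms $u_1,\ldots,u_r$ such that:
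\begin{itemize}
\item[(i)] in every representation, the $u_i$ are part of a solution on the same space;
\item[(ii)] the $u_i$ of every solution, suitably amplified, are part of a representation.
\end{itemize}
\end{lemma}

\begin{proof}
Call a condition {\em enforceable} if it has such a logic. Our conditions are preserved by amplification. A finite conjunction of enforceable conditions is therefore enforceable: use disjoint auxiliary atoms and amplify in turn. We may also introduce auxiliary projections that exist only after amplification. We identify a projection $u$ with its reflection $1-2u$ when convenient.

{\em Boolean operations} (compare Ref.~\cite{fritz2}). The contexts $(u)$ and $(u,\bar u)$ give constants and complements. The contexts $(u,v,e),(w,e)$ enforce $u\perp v$ and $w=u+v$. The conditions $u=w+u'$, $v=w+v'$, $u'\perp v'$ enforce $uv=vu=w$. In that case $(1-2u)(1-2v)=1-2(u'+v')$. So commutation and products of commuting reflections are available.

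{\em Anticommutation.} For reflections $R,R'$ we use the Peres--Mermin square~\cite{peres,mermin}. Introduce reflections $\sigma,\tau$ commuting with both. Require that $R\sigma$ commute with $R'\tau$, that $R\tau$ commute with $R'\sigma$, and that
\[
(R\sigma)(R'\tau)=-(R\tau)(R'\sigma).
\]
The last condition gives $\sigma\tau=-\tau\sigma$, and the first then gives $RR'=-R'R$. Conversely, if $R,R'$ anticommute, two anticommuting reflections on an extra factor $\R^2$ satisfy all the conditions.

{\em Conjugation.} The relation $v=RuR$ is enforced by a device adapted from Slofstra~\cite{slofstra2}. Introduce anticommuting reflections $\sigma=1-2e$ and $\tau$, both commuting with $R,u,v$. Require that $R\tau$ commute with the projection $ue+v(1-e)$. Since $\tau e\tau=1-e$, this says
\[
RuR\,(1-e)+RvR\,e=ue+v(1-e).
\]
It holds if $v=RuR$. Conversely, it gives $(RuR-v)(1-e)=0$, and conjugating by $\tau$ gives $(RuR-v)e=0$.

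{\em Equations in projections.} Express a polynomial equation in reflections and clear denominators. After doubling it and padding with terms $1-1$, it reads
\[
U_1+\cdots+U_m=0,\qquad m=2^d,\qquad U_k=R_{k1}\cdots R_{kl},
\]
where each $R_{kt}$ is one of the given reflections or $\pm1$. Introduce $d$ anticommuting pairs $(\sigma_s,\tau_s)$. Different pairs are to commute with each other, and all are to commute with the $R_{kt}$.

Let $e_1,\ldots,e_m$ be the joint eigenprojections of the $\sigma_s$, and put $\pi=\prod_s\frac12(1+\tau_s)$. From $(1+\tau_s)\sigma_s(1+\tau_s)=0$ we get $\pi e_k\pi=\pi/m$. The reflections $W_t=\sum_kR_{kt}e_k$ are obtained by Boolean operations, and their product is $W=W_1\cdots W_l=\sum_kU_ke_k$. Obtain $W\pi W^*$ by $l$ conjugations, and require it to be orthogonal to $\pi$. This means
\[
0=\pi W\pi=\frac1m\Bigl(\sum_kU_k\Bigr)\pi .
\]
The $m$ conjugates of $\pi$ by products of the $\sigma_s$ sum to $1$, so the condition is equivalent to $\sum_kU_k=0$.

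{\em Other operators.} Let $\sigma,\tau$ be anticommuting reflections of $\R^2$. For a self-adjoint contraction $Y$, the operators
\[
R=Y\otimes\sigma+\sqrt{1-Y^2}\otimes\tau,\qquad R'=1\otimes\sigma
\]
are reflections with $\frac12(RR'+R'R)=Y\otimes1$. For a skew-adjoint contraction $T$ we have $T\otimes1=(T\otimes\sigma\tau)(1\otimes\tau)(1\otimes\sigma)$, and the first factor is a self-adjoint contraction. Hence every contraction, once amplified, has the form
\begin{equation}
\tfrac12(R_1R_2+R_2R_1)+\tfrac12(R_3R_4+R_4R_3)R_5R_6
\label{eq:contraction}
\end{equation}
with reflections $R_1,\ldots,R_6$.

Add the inequality $1-S^*S\ge0$ for each of the further operators $S$. Replace each inequality $f\ge0$ by $f=\lambda V^*V$, with a new operator $V$ and a positive integer $\lambda$ bounding $\|f\|$ on contractions. Given a solution, $V=\sqrt{f/\lambda}$ is a contraction. Now substitute an expression (\ref{eq:contraction}) for each $S$ and each $V$. Only equations in projections remain.
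\end{proof}

\subsection{Counter configurations}

Conditions (F) and (Q) involve infinitely many inequalities. We reduce them to finitely many relations by running a counter machine~\cite{minsky} in Hilbert space. Machines have been encoded in operator relations before, for undecidability proofs~\cite{fms,msz}. Here one counter serves as an index. At every level $j$ that it reaches, the machine tests $h_j\ge0$. If it has a last level $j$, as it must in finite dimension, the machine also tests membership in $A_j$.

\begin{lemma}\label{lem:machine}
There is a finite system of rational polynomial conditions on contractions, among them self-adjoint $X_1,\ldots,X_n$ and $D_1,\ldots,D_k$, with the following properties. Put $H_0=\{\xi:D_i\xi=\xi\text{ for all }i\}$.
\begin{itemize}
\item[(i)] In every solution, each unit vector $\xi\in H_0$ has $(\langle\xi,X_m\xi\rangle)_m\in Q$. In finite dimension this point lies in $F$.
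\item[(ii)] Every $x\in Q$ admits a solution with $X_m=x_m1$ and $H_0\ne0$. For $x\in F$ it can be chosen finite-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
{\em The program.} A program has $k\ge2$ counters and finitely many states, some of which are {\em test states}. A configuration is a pair $(q,c)$ of a state and a vector $c$ of $k$ nonnegative integers. Each state carries one of the following instructions, which determines the successors of $(q,c)$. Here $e_i$ is the $i$th unit vector.
\begin{center}
\begin{tabular}{lll}
instruction & successors & value\\ \hline
${\rm inc}(i,q')$ & $(q',c+e_i)$ & that of the successor\\
${\rm dec}(i,q',q'')$\quad{} & $(q',c-e_i)$ if $c_i>0$, otherwise $(q'',c)$\quad{} & that of the successor\\
${\rm avg}(q',q'')$ & both $(q',c)$ and $(q'',c)$ & the mean of their values\\
${\rm mul}(m,q')$ & $(q',c)$ & $x_m$ times that of the successor\\
${\rm return}(\pm1)$ & none & $\pm1$
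\end{tabular}
\end{center}
If the tree of descendants of a configuration $\gamma$ is finite, the last column defines a polynomial $f_\gamma(x)$, with $|f_\gamma|\le1$ on $[0,1]^n$. We say that $\gamma$ {\em accepts} $x$ if $f_{\gamma'}(x)\ge0$ for every $\gamma'$ in this tree whose state is a test state.

There is a program which never increments counter $1$ and has states $q_F,q_Q$ with the following property. For every $j$, the trees of $(q_F,je_1)$ and $(q_Q,je_1)$ are finite, and they accept exactly $A_j$ and $\{h_j\ge0\}$, respectively.

To see this, note that twice an integer polynomial can be written as a sum of signed monomials whose number is a power of two, by padding with $1-1$. Up to a positive factor, it is thus an expression built from $\pm1$ by averaging and multiplication by variables. Mark the expression of each polynomial to be tested, and join these expressions by further averages. The program moves $j$ to another counter and computes a code for the resulting expression. It then decodes the outermost operation, executes it in a test state if it is marked and in an ordinary state otherwise, and continues in each branch with the code of the relevant subexpression. All manipulations of codes are computable, so inc and dec instructions can perform them~\cite{minsky}.

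{\em The relations.} Take contractions $S_i$, self-adjoint contractions $D_i$, and for each state a projection $N_q$ and a contraction $Y_q$. The $X_m$ are self-adjoint and commute with each other and with all these operators. Write $Z_i=1-S_iS_i^*$ and require
\begin{equation}
D_iS_i=\tfrac12S_iD_i,\qquad D_iS_{i'}=S_{i'}D_i\quad(i'\ne i),\qquad D_iZ_i=Z_i .
\label{eq:levels}
\end{equation}
For a state $q$, let $A\doteq A'$ abbreviate $(A-A')N_q=0$. According to the instruction of $q$, require
\begin{equation}
\begin{array}{llll}
{\rm inc}: & S_i^*S_i\doteq1, & N_{q'}S_i\doteq S_i, & Y_q\doteq S_i^*Y_{q'}S_i;\\
{\rm dec}: & N_{q'}S_i^*\doteq S_i^*,\quad & N_{q''}Z_i\doteq Z_i,\quad & Y_q\doteq S_iY_{q'}S_i^*+Y_{q''}Z_i;\\
{\rm avg}: & N_{q'}\doteq1, & N_{q''}\doteq1, & Y_q\doteq\frac12(Y_{q'}+Y_{q''});\\
{\rm mul}: & N_{q'}\doteq1, & & Y_q\doteq X_mY_{q'};\\
{\rm return}: & & & Y_q\doteq\pm1 .
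\end{array}
\label{eq:steps}
\end{equation}
For test states require $N_qY_qN_q\ge0$. Finally, with $Z=Z_2\cdots Z_k$, require
\begin{equation}
(1-N_{q_Q})Z=0,\qquad (1-N_{q_F})(1-S_1^*S_1)Z=0 .
\label{eq:start}
\end{equation}

{\em Proof of (i).} Let $H_c=\{\xi:D_i\xi=2^{-c_i}\xi\text{ for all }i\}$, and take $\xi\in H_c$. The relations (\ref{eq:levels}) and their adjoints have three consequences.
\begin{itemize}
\item $S_i\xi\in H_{c+e_i}$.
\item If $c_i=0$, then $D_iS_i^*\xi=2S_i^*\xi$. Since $\|D_i\|\le1$, we have $S_i^*\xi=0$ and $Z_i\xi=\xi$.
\item If $c_i>0$, then $Z_i\xi=Z_iD_i\xi=2^{-c_i}Z_i\xi$, so $Z_i\xi=0$. Thus $S_i^*$ maps $H_c$ isometrically into $H_{c-e_i}$.
\end{itemize}

For $\gamma=(q,c)$ let $M_\gamma=\{\xi\in H_c:N_q\xi=\xi\}$. This closed subspace is invariant under $X=(X_1,\ldots,X_n)$. For each successor $\gamma'$ of $\gamma$, the relations in (\ref{eq:steps}) not involving $Y$ provide an isometry from $M_\gamma$ into $M_{\gamma'}$ which commutes with $X$. It is $S_i$, $S_i^*$ or the identity. Induction on a finite tree, using the relations for $Y$, now gives $Y_q\xi=f_\gamma(X)\xi$ for $\xi\in M_\gamma$.

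If $\gamma'$ is a test configuration in the tree of $\gamma$, then $f_{\gamma'}(X)\ge0$ on $M_{\gamma'}$. By the isometries the same holds on $M_\gamma$. Hence $\gamma$ accepts every point of the joint spectrum of $X$ on $M_\gamma$.

Write $S=S_1$, $K_j=H_{je_1}$ and $T_j=K_j\cap\ker S$. By (\ref{eq:start}),
\[
K_j\subseteq M_{(q_Q,je_1)},\qquad T_j\subseteq M_{(q_F,je_1)} .
\]
Since $SK_j\subseteq K_{j+1}$, a vector of $K_j$ is orthogonal to $S^*K_{j+1}$ exactly when it lies in $T_j$. So $K_j=T_j\oplus S^*K_{j+1}$. Iteration gives a decomposition of Wold type into $X$-invariant subspaces,
\[
H_0=\bigoplus_{j\ge0}S^{*j}T_j\ \oplus\ \bigcap_{j\ge0}S^{*j}K_j .
\]
The joint spectrum on $S^{*j}T_j$ lies in $A_j\subseteq F\subseteq Q$. On the last summand it satisfies every $h_j\ge0$, so it lies in $Q$. The point $(\langle\xi,X_m\xi\rangle)_m$ is therefore the barycenter of a probability measure on the compact convex set $Q$, and belongs to $Q$.

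In finite dimension $K_j=0$ for large $j$, because $D_1$ has finitely many eigenvalues. The last summand then vanishes, and the point is a finite convex combination of points of $F$.

{\em Proof of (ii).} For $x\in Q$, let $\Omega$ consist of all counter vectors, and call the configurations $(q_Q,je_1)$, $j\ge0$, initial.

For $x\in A_t$, take instead as initial configurations $(q_F,te_1)$ and $(q_Q,je_1)$, $0\le j\le t$. They have finitely many descendants, all with $c_1\le t$. Let $\Omega$ be a finite box $\{c:c_1\le t,\ c_2,\ldots,c_k\le t'\}$ containing their counter vectors.

In both cases all initial configurations accept $x$. On the space with orthonormal basis $(\delta_c)_{c\in\Omega}$, put $X_m=x_m1$, $D_i\delta_c=2^{-c_i}\delta_c$ and $S_i\delta_c=\delta_{c+e_i}$, where vectors with labels outside $\Omega$ are zero. If $(q,c)$ is initial or descends from an initial configuration, set $N_q\delta_c=\delta_c$ and $Y_q\delta_c=f_{(q,c)}(x)\delta_c$. Otherwise set both to zero.

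Now $Z_i$ projects onto $c_i=0$. The operator $1-S_1^*S_1$ is zero in the first case and projects onto $c_1=t$ in the second. This gives (\ref{eq:levels}) and (\ref{eq:start}). The relations (\ref{eq:steps}) restate the table of instructions, since no descendant leaves $\Omega$. The test inequalities hold because $x$ is accepted. Finally, $\delta_0\in H_0$.
\end{proof}

\subsection{Pasting the parts together}

\begin{lemma}\label{lem:Q}
There is a logic $L_Q$ with $C(L_Q)=\emptyset$, $F(L_Q)=F$, $Q(L_Q)=Q$ and $G(L_Q)\subseteq G$.
\end{lemma}

\begin{proof}
To the system of Lemma~\ref{lem:machine} add two anticommuting reflections, and projections $a,b_1,\ldots,b_n$ with
\begin{equation}
D_ia=a,\qquad ab_ma=X_ma .
\label{eq:couple}
\end{equation}
Apply Lemma~\ref{lem:poly}, and paste the resulting logic to $L_T$ along the marked atoms. Call the result $L_Q$.

Since it contains $L_T$, we have $G(L_Q)\subseteq G$. Reflections cannot anticommute in dimension one, so there is no two-valued measure. In a representation, a unit vector with $P_a\xi=\xi$ lies in $H_0$ and has $\langle\xi,P_{b_m}\xi\rangle=\langle\xi,X_m\xi\rangle$. Lemma~\ref{lem:machine}(i) gives $Q(L_Q)\subseteq Q$ and $F(L_Q)\subseteq F$.

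Conversely, let $x\in Q$. Take the representation $P$ and the two-valued measure $\varepsilon$ of Lemma~\ref{lem:T}. Take the solution of Lemma~\ref{lem:machine}(ii), on a space $H$, and let $\Pi$ project onto $H_0$. Then
\[
v\longmapsto P_v\otimes\Pi+\varepsilon(v)\,1\otimes(1-\Pi)
\]
represents $L_T$ on $\R^{n+4}\otimes H$. With the machine acting on the second factor, (\ref{eq:couple}) holds. Put the two reflections on a further factor $\R^2$, and amplify everything as in Lemma~\ref{lem:poly}. We obtain a representation of $L_Q$ in which $a$ is nonzero and every unit vector in its range predicts $x$. For $x\in F$ it can be chosen finite-dimensional.
\end{proof}

Finitely many logics $L_1,\ldots,L_r$ can be combined so that each of the four sets becomes the convex hull of the union of the corresponding sets. Take disjoint copies, with marked atoms $a^k,b_i^k$. Add the contexts $(s_1,\ldots,s_r)$ and $(s_k,\bar s_k)$, and append $\bar s_k$ to every context of $L_k$. Define the new marked atom $a$ by the contexts $(a^1,\ldots,a^r,\bar a)$ and $(a,\bar a)$, and define each $b_i$ likewise.

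For a weight, the original contexts of $L_k$ now sum to $p(s_k)$. In particular $p(a^k)\le p(s_k)$, so $p(a)=1$ forces equality for every $k$. Dividing by the nonzero $p(s_k)$ exhibits the prediction as a convex combination of predictions of the $L_k$. Every such combination arises in this way. A two-valued measure selects a single $k$. A representation is precisely a direct sum of representations of the $L_k$ on the ranges of the $P_{s_k}$, some of which may be zero. A vector is fixed by $P_a$ exactly when its components are fixed by the $P_{a^k}$. This proves the claim for all four sets.

For each vertex $x$ of $C$, let $L_x$ have the context $(a)$, the contexts $(b_i)$ for $x_i=1$, and the contexts $(a,b_i)$ for $x_i=0$. All four of its sets equal $\{x\}$. Combine the $L_x$ with $L_Q$ and $L_G$. Since the given sets are convex and nested, the four resulting sets are $C$, $F$, $Q$ and $G$.

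\subsection{Three atoms per context and no short loops}
\label{sec:greechie}

It remains to improve the shape of the logic. A related reduction, which preserves representations, appears in Ref.~\cite{fritz2}. We must also preserve the weights with $p(a)=1$, and remove short loops.

First replace each context $(v_1,\ldots,v_m)$ with $m\ge4$ by $(v_1,v_2,e)$, $(s,e)$ and $(s,v_3,\ldots,v_m)$, and repeat as needed. Next add the contexts $(z,z,t)$ and $(a,z,t')$. The first forces $P_z=0$, and the second forces $p(z)=0$ when $p(a)=1$. Pad all shorter contexts with copies of $z$. Every context now has length three, and the four sets are unchanged.

Choose a finite cubic bipartite graph $\Gamma$ of girth at least $g$. One exists by the Erd\H{o}s--Sachs theorem on regular graphs of large girth~\cite{es}, after passing to the bipartite double cover. Regard its edges as atoms and its vertices as contexts, and cut one edge into two half-edges $v$ and $v^\circ$. The two sides of $\Gamma$ have equally many vertices. Subtracting the sums of their context equations gives $p(v)=p(v^\circ)$, and likewise $P_v=P_{v^\circ}$. This is the double counting of Refs.~\cite{greechie,pseudo}.

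Conversely, any common value extends. By K\H{o}nig's theorem the edges of $\Gamma$ split into three perfect matchings. Give the matching containing the cut edge that value, a second matching its complement, and the third the value zero. This works for weights, two-valued measures and projections.

Replace every occurrence of an atom $v$ in a context by a new atom $v^\circ$, joined to $v$ by its own copy of the cut graph. Again the four sets are unchanged. The old contexts have become pairwise disjoint triples, so every loop meets a copy of the cut graph. It either stays in that copy, or crosses it from one end of the cut edge to the other. In both cases it contains at least $g$ contexts. In particular, two contexts share at most one atom and there are no loops of order three or four. By Greechie's loop lemma~\cite{greechie}, such a diagram pastes to an orthomodular lattice. This completes the proof of the theorem.

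\section{Some orders that can and cannot be filled}

\subsection{Cradles with prescribed bounds}

Let $n=1$ and $C=\{0\}$, so that $a$ classically excludes $b$. Let $\beta_F,\beta_Q,\beta_G$ be the suprema of the other three sets. {\em A triple occurs if and only if $0\le\beta_F\le\beta_Q\le\beta_G\le1$ and}
\begin{itemize}
\item {\em $\beta_F$ is the limit of a computable nondecreasing sequence of rationals;}
\item {\em $\beta_Q$ is the limit of a computable nonincreasing sequence of rationals;}
\item {\em $\beta_G$ is rational, and $\beta_Q<\beta_G$ unless $\beta_Q$ is $0$ or $1$.}
\end{itemize}
The first two conditions follow from (F) and (Q) by Tarski's procedure. Conversely, such sequences $r_j\ge0$ and $r'_j$ define $F=\bigcup_j[0,r_j]$ and $Q=\bigcap_j[0,r'_j]$. For $G=[0,\beta_G]$, condition (V) says that $x(1-x)\le\kappa(\beta_G-x)$ on $[0,\beta_Q]$ for some $\kappa$. This is equivalent to the last clause.

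So the seer can supply the bounds $(1/e,1/e,3/8)$, or $(0,1,1)$, or an uncomputable quantum bound. With the quantum bound $\frac19$ he can supply any rational subclassical bound in $(\frac19,1]$, but not $\frac19$ itself.

\subsection{Contact with the subclassical boundary}

If $Q$ lies in the interior of $G$, then (V) holds automatically, because each nonconstant $\ell$ has a positive lower bound on $Q$. It also holds automatically for $G=[0,1]^n$. At the other extreme, suppose that $x\in Q$ is a vertex of $G$. The normals of the forms vanishing at $x$ span $\R^n$, so all $w_i$ vanish and $x\in\{0,1\}^n$. This is the obstruction of Ref.~\cite{rthh}, of which Wright's pentagon weight is an instance.

Between these extremes (V) restricts curvature. Let $G$ be the triangle $x_1,x_2\ge0$, $x_1+x_2\le\frac12$. Put $s=1-2x_1-2x_2$, $d=x_1-x_2$ and $\varphi_i=\sqrt{x_i(1-x_i)}$. Only the form $s$ restricts the $w_i$ in (\ref{eq:V}), and the best choice is antiparallel. It gives
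\[
\|w_1+w_2\|=|\varphi_1-\varphi_2|=|d|\,\frac{1-x_1-x_2}{\varphi_1+\varphi_2}.
\]
For $s\le\frac12$ the last fraction lies between two positive constants, while for $s\ge\frac12$ there is no restriction. Hence (V) is equivalent to a bound $d^2\le\kappa's$ on $Q$.

The convex sets $\{d^2\le s\le\frac1{81}\}$ and $\{d^4\le s\le\frac1{81}\}$ both lie in $G$ and meet its boundary only at $(\frac14,\frac14)$. The first is the quantum set of a logic with subclassical set $G$. The second is not, although each of its points, taken separately, satisfies (\ref{eq:V}) for some $\kappa$.

\section{Discussion}

The examples of Ref.~\cite{svozil} show that one structure of observables can carry different probability theories. The theorem measures this freedom exactly. Knowing the classical and the subclassical predictions tells us nothing about the quantum ones beyond inclusion, convexity, effectivity and (V). Knowing all the quantum predictions, in turn, leaves those of finite-dimensional systems as free as inclusion, convexity and effectivity allow.

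The one coupling has a simple origin. An inequality valid for all weights follows from finitely many additivity and positivity conditions. Quantum theory obeys the additivity conditions already at the level of vectors, so the inequality controls a variance as well as a mean. Lemma~\ref{lem:T} is the converse: whenever the variance is controlled in this way, finitely many contexts force the inequality.

Two limits of the result should be stated. It concerns the marked atoms after a preparation, and does not classify the sets of weights on all atoms. It also admits representations of any rank which need not be faithful, and the logics constructed do not have a separating set of two-valued measures. The conditions remain necessary for partition logics. Which quadruples occur on them, and what happens when all atoms must be distinct rays in one fixed dimension, is left open.

\begin{thebibliography}{99}

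\bibitem{specker} E. Specker, Die Logik nicht gleichzeitig entscheidbarer Aussagen, Dialectica {\bf 14}, 239 (1960).

\bibitem{ks} S. Kochen and E. P. Specker, The problem of hidden variables in quantum mechanics, J. Math. Mech. {\bf 17}, 59 (1967).

\bibitem{svozil} K. Svozil, Generalized event structures and probabilities, arXiv preprint (September 2015).

\bibitem{wright} R. Wright, The state of the pentagon, in {\it Mathematical Foundations of Quantum Theory}, edited by A. R. Marlow (Academic Press, 1978), p.~255.

\bibitem{shultz} F. W. Shultz, A characterization of state spaces of orthomodular lattices, J. Combin. Theory A {\bf 17}, 317 (1974).

\bibitem{navara} M. Navara, Descriptions of state spaces of orthomodular lattices (the hypergraph approach), Math. Bohem. {\bf 117}, 305 (1992).

\bibitem{afls} A. Ac\'in, T. Fritz, A. Leverrier, and A. B. Sainz, A combinatorial approach to nonlocality and contextuality, Commun. Math. Phys. {\bf 334}, 533 (2015).

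\bibitem{slofstra1} W. Slofstra, Tsirelson's problem and an embedding theorem for groups arising from non-local games, J. Amer. Math. Soc. {\bf 33}, 1 (2020).

\bibitem{fritz1} T. Fritz, Quantum logic is undecidable, arXiv:1607.05870.

\bibitem{fritz2} T. Fritz, Curious properties of free hypergraph C*-algebras, arXiv:1808.09220.

\bibitem{slofstra2} W. Slofstra, The set of quantum correlations is not closed, Forum Math. Pi {\bf 7}, e1 (2019).

\bibitem{mip} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, MIP*=RE, arXiv:2001.04383.

\bibitem{fms} H. Fu, C. A. Miller, and W. Slofstra, The membership problem for constant-sized quantum correlations is undecidable, arXiv:2101.11087.

\bibitem{fanizza} M. Fanizza {\it et al.}, The NPA hierarchy does not always attain the commuting operator value, arXiv:2510.04943.

\bibitem{acs} A. A. Abbott, C. S. Calude, and K. Svozil, A variant of the Kochen--Specker theorem localising value indefiniteness, J. Math. Phys. {\bf 56}, 102201 (2015).

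\bibitem{gadgets} R. Ramanathan {\it et al.}, Gadget structures in proofs of the Kochen--Specker theorem, Quantum {\bf 4}, 308 (2020).

\bibitem{rthh} R. Ramanathan, J. Tuziemski, M. Horodecki, and P. Horodecki, No quantum realization of extremal no-signaling boxes, Phys. Rev. Lett. {\bf 117}, 050401 (2016).

\bibitem{goh} K. T. Goh {\it et al.}, Geometry of the set of quantum correlations, arXiv:1710.05892.

\bibitem{rai} A. Rai, C. Duarte, S. Brito, and R. Chaves, Geometry of the quantum set on no-signaling faces, arXiv:1812.06057.

\bibitem{chen} K.-S. Chen {\it et al.}, Quantum correlations on the no-signaling boundary: self-testing and more, arXiv:2207.13850.

\bibitem{shadows} K. Svozil, Operational shadows of Hilbert-space probabilities, arXiv:2607.09312.

\bibitem{pseudo} M. Navara and K. Svozil, Pseudocontexts forced by finite context hypergraphs, arXiv:2608.18273.

\bibitem{tarski} A. Tarski, {\it A Decision Method for Elementary Algebra and Geometry} (University of California Press, 1951).

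\bibitem{npa} M. Navascu\'es, S. Pironio, and A. Ac\'in, A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations, New J. Phys. {\bf 10}, 073013 (2008).

\bibitem{hp} E. Hrushovski and I. Pitowsky, Generalizations of Kochen and Specker's theorem and the effectiveness of Gleason's theorem, arXiv:quant-ph/0307139.

\bibitem{lovasz} L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inf. Theory {\bf 25}, 1 (1979).

\bibitem{ckm} R. Cooke, M. Keane, and W. Moran, An elementary proof of Gleason's theorem, Math. Proc. Cambridge Philos. Soc. {\bf 98}, 117 (1985).

\bibitem{peres} A. Peres, Incompatible results of quantum measurements, Phys. Lett. A {\bf 151}, 107 (1990).

\bibitem{mermin} N. D. Mermin, Simple unified form for the major no-hidden-variables theorems, Phys. Rev. Lett. {\bf 65}, 3373 (1990).

\bibitem{minsky} M. L. Minsky, {\it Computation: Finite and Infinite Machines} (Prentice-Hall, 1967).

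\bibitem{msz} A. Mehta, W. Slofstra, and Y. Zhao, Positivity is undecidable in tensor products of free algebras, arXiv:2312.05617.

\bibitem{es} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, Wiss. Z. Univ. Halle-Wittenberg, Math.-Nat. Reihe {\bf 12}, 251 (1963).

\bibitem{greechie} R. J. Greechie, Orthomodular lattices admitting no states, J. Combin. Theory A {\bf 10}, 119 (1971).

\end{thebibliography}

\end{document}
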